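\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\Del}[2]{\mathbf{Del}_{#1}(#2)}
\newcommand{\Exp}{\operatorname*{\mathbb{E}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title{A Short Proof of Quasipolynomial Trace Reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Burudgunte, Valiant and Wang that an arbitrary $n$-bit string can be recovered from quasipolynomially many deletion traces, whenever the retention probability is inverse polylogarithmic or larger.
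\end{abstract}

\section{Introduction}

A \emph{trace} of an $n$-bit string $x$ is the subsequence that remains when each bit is kept independently with probability $p$. How many independent traces does it take to determine $x$?

For constant $p$, the known upper bounds were exponential in a power of $n$ until Burudgunte, Valiant and Wang~\cite{BVW26} showed that $e^{p^{-7/3}(\log_2 n)^c}$ traces suffice. Two manuscripts of OpenAI~\cite{OAI26a,OAI26b} have since sharpened the bound and made it algorithmic. All three proofs are long. We prove the following statement, which contains the theorem of~\cite{BVW26} because $p^{-1}\le p^{-7/3}$.

\begin{theorem*}
There is an absolute constant $c>0$ such that, for all $n>1$ and $p\in(0,1]$, every $n$-bit string can be reconstructed with probability at least $2/3$ from at most $e^{p^{-1}(\log_2 n)^c}$ traces.
\end{theorem*}

As in the earlier proofs, we fix two strings, find a statistic that separates them near their first discrepancy, and carry the separation to the scale of the whole string in about $\log\log n$ steps. Each step multiplies a few Fourier sums together and turns the product into a new statistic. Two ideas make this step short.

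\medskip\noindent{\bf One norm in place of explicit statistics:}

The earlier proofs build sums of products of bits. They must follow the shape of these sums through the induction: the order, the span or the weight on each gap, and the ways in which several tuples of positions can interleave. We let a statistic be \emph{any} function of a word and record one number about it, the sup norm of its unbiased estimator from a single trace. This norm behaves well under products and under exponentially weighted sums over prefixes. Those two facts are all that the induction uses about the channel.

\medskip\noindent{\bf A window that is exact after the first discrepancy:}

The Fourier sums need a window that suppresses the common prefix of the two strings. The earlier proofs use binomial or Gaussian windows, and pay for them with a deconvolution~\cite{BVW26}, a compactification of masks~\cite{OAI26a}, or a window-removal estimate and a contour deformation~\cite{OAI26b}. Our window is \emph{equal} to a decaying exponential from the first discrepancy onward, so it never has to be removed. It is also, by definition, an average of growing exponentials, so products of windowed sums turn into prefix sums by an exact identity.

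\medskip
The only outside results we use are the residue theorem, the Jensen and Poisson inequalities for analytic functions, and Hoeffding's inequality. Our contribution is the proof and not the bound: our $c$ is large, the bound of~\cite{OAI26a,OAI26b} is sharper, and we make no claim about running time.

\subsection{Outline}
Section~\ref{sec:definitions} defines the norm and the quantity on which we induct, and Section~\ref{sec:overview} explains the plan. Section~\ref{sec:sequences} has two lemmas about Fourier transforms, and Section~\ref{sec:simulation} has two lemmas about the channel. They are combined in Section~\ref{sec:induction} to give the induction step, Proposition~\ref{prop:induction}. Section~\ref{sec:main} gives the base case and proves the theorem. Section~\ref{sec:misc} constructs the window.

\subsection{Related Work}

The problem in this form goes back to Batu, Kannan, Khanna and McGregor~\cite{BKKM04}. For constant $p$, the upper bound went from $\exp(\tilde O(n^{1/2}))$~\cite{HMPW08} to $\exp(O(n^{1/3}))$~\cite{DOS19,NP17} to $\exp(\tilde O(n^{1/5}))$~\cite{Cha21} before the quasipolynomial bound of~\cite{BVW26}. The manuscripts~\cite{OAI26a,OAI26b} obtain $\exp(O(p^{-1}(\log n)^3(1+\log\log 2n)^6))$, the second with a decoder that runs in time polynomial in the sample budget and the input length. A third manuscript~\cite{OAI26c} shows that $n^{\Omega(\log\log n)}$ traces are necessary for fixed $p<1$.

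The architecture of our proof is due to~\cite{BVW26}. This includes squaring the scale at each step, using subharmonicity to show that the discrepancy is visible at most frequencies, applying a linearity test in the spirit of~\cite{BLR90} to Fourier phases, and simulating several traces from one (our Lemma~\ref{lem:product}).

The closest work is~\cite{OAI26a,OAI26b}. Both papers induct on a damped Fourier sum of discrepancies indexed by the last position read, as we do. Both also replace the three-point test of~\cite{BVW26} by a chain of products with at most four factors. Lemmas~\ref{lem:mostly-big} and~\ref{lem:chain} are versions of their arguments, shortened by giving up good constants. Such chains are related to frequency marching in multireference alignment~\cite{BBMZS18}. What is new here is the pair of ideas described above. Independently of any tuning of constants, they remove the tuple expansions, the enumeration of interleavings, and the control of individual gap parameters.

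The substitution $z=1-p+pw$ in Lemma~\ref{lem:prefix} comes from~\cite{DOS19,NP17} and has multi-bit forms in~\cite{CDLSS21,Cha21}. The base case is a weak form of the arc estimate of Borwein and Erd\'elyi~\cite{BE97}. The window adapts the classical quenching function of Carleman's formula; see~\cite{Aiz93}. Everything we need from these sources is proved below.

\section{Notation and Deletion Channel Basics}\label{sec:definitions}

The parameters $n$ and $p$ are known to the reconstructor. We assume $n\ge3$, except in the last paragraph of Section~\ref{sec:main}. Logarithms without a base are natural.

A \emph{word} is a binary string $u$ of length $|u|\le n$. Its prefix of length $t$ is $u_{[1:t]}$, which is empty for $t=0$. We write $\Del{p}{u}$ for the law of a trace of $u$ with retention probability $p\in(0,1]$.

\begin{definition}
A \emph{statistic} is a function $f$ from words to $\mathbb C$. Its \emph{$p$-estimator} is the function $\phi$ on words such that
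\[f(u)=\Exp_{U\sim\Del{p}{u}}[\phi(U)]\qquad\text{for every word }u.\]
Its \emph{cost} is $\|f\|_p:=\max|\phi|$.
\end{definition}

The estimator exists and is unique, because the equation for $u$ involves only $p^{|u|}\phi(u)$ and values of $\phi$ on shorter words. Thus cost is a norm. It satisfies $\max|f|\le\|f\|_p$, and it does not increase when we take real or imaginary parts. Also, with $d_{TV}$ denoting total variation distance,
\begin{equation}\label{eq:tv}
|f(x)-f(y)|\le 2\|f\|_p\cdot d_{TV}(\Del{p}{x},\Del{p}{y}).
\end{equation}

Fix distinct $x,y\in\{0,1\}^n$, and let $d=\min\{j:x_j\ne y_j\}$. For $-d\le t\le n-d$, put $X_t=x_{[1:d+t]}$ and $Y_t=y_{[1:d+t]}$. Then $X_t=Y_t$ for $t<0$.

\begin{definition}
For a statistic $f$ and $s\in\mathbb C$, let
\[H_f(s):=\sum_{t=0}^{n-d}\big(f(X_t)-f(Y_t)\big)e^{-st}.\]
The \emph{signal} at retention probability $p$ and damping $\sigma>0$ is
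\[\Delta(p,\sigma):=\max\big\{|H_f(s)|\;:\;\|f\|_p\le1,\ \ \Re s\ge\sigma,\ \ |s|\le500\sigma\big\}.\]
\end{definition}

The sum defining $H_f$ has at most $n$ terms, so
\begin{equation}\label{eq:trivial}
|H_f(s)|\le 2n\max|f|\qquad\text{whenever }\Re s\ge0.
\end{equation}

\section{Proof Strategy and Discussion}\label{sec:overview}

The signal $\Delta(p,\sigma)$ measures how well a trace separates $x$ from $y$ when the strings are cut off at an unknown point, roughly $1/\sigma$ past the first discrepancy. It is easy to bound from below when $\sigma$ is comparable to $p$. When $\sigma$ is much smaller than $p/n$, it gives a lower bound on the total variation distance between the traces. The induction step replaces $\sigma$ by $\sigma'\approx\sigma^2/p$, at the price of quadrupling $p$ and raising the signal to a constant power.

Suppose $f$ has a signal at damping $\sigma$, and let $F,G$ be windowed Fourier transforms of the sequences $f(X_t),f(Y_t)$. Our window makes $F(\xi)-G(\xi)$ exactly $H_f(4\sigma'+i\xi)$. Since $H_f$ is bounded and analytic in a half-plane, $F$ and $G$ differ at most frequencies of size $O(\sigma)$ (Lemma~\ref{lem:mostly-big}). This forces some product of at most four values of $F$, at frequencies whose sum is at most $\sigma'$ in size, to differ from the same product for $G$ (Lemma~\ref{lem:chain}).

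We then expand this product and sort its terms by the latest time that appears. The sum over each earlier time is a prefix sum with damping $\sigma'$ and frequency $O(\sigma)$. Such a prefix sum is cheap when $\sigma^2\lesssim p\sigma'$ (Lemma~\ref{lem:prefix}), which explains the choice of $\sigma'$. The product of $f$ with these prefix sums is cheap at retention probability $4p$ (Lemma~\ref{lem:product}), and it carries the signal at damping $\sigma'$.

\section{Low Order Products of Fourier Transforms}\label{sec:sequences}

This section does not involve the channel. We use the following standard inequality.

\begin{fact}[Poisson inequality; see {\cite[Chapter II]{Gar07}}]\label{fact:poisson}
Let $H\not\equiv0$ be an entire function that is bounded on $\Re s\ge\alpha$, and let $\Re s_0>\alpha$. Then
\[\log|H(s_0)|\le\int_{\mathbb R}\log|H(\alpha+i\xi)|\,P(\xi)\,d\xi,\qquad\text{where }P(\xi)=\frac1\pi\cdot\frac{\Re s_0-\alpha}{|s_0-\alpha-i\xi|^2}\]
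is a probability density.
\end{fact}

\begin{lemma}\label{lem:mostly-big}
There is an absolute constant $C_0\ge1$ with the following property. Let $H$ be entire with $|H|\le A$ on $\Re s\ge0$. Suppose that $|H(s_0)|\ge\eps A$, where $0<\eps<1$, $\Re s_0\ge\sigma>0$ and $|s_0|\le500\sigma$. Then for each $\alpha\in[0,\sigma/2]$, we have $|H(\alpha+i\xi)|\ge\eps^{C_0}A$ for all $\xi\in[0,2\sigma]$ outside a set of measure at most $\sigma/3$.
\end{lemma}
\begin{proof}
We may assume $A>0$. The function $L(\xi)=\log(A/|H(\alpha+i\xi)|)$ is nonnegative, and Fact~\ref{fact:poisson} gives $\int LP\le\log(1/\eps)$. On $[0,2\sigma]$ we have $P\ge1/(2\pi\cdot503^2\sigma)$. Hence $\int_0^{2\sigma}L\le2\pi\cdot503^2\sigma\log(1/\eps)$, and Markov's inequality gives the claim with $C_0=6\pi\cdot503^2$.
\end{proof}

Given $0<\sigma'\le\sigma$, call a list $\xi_1,\dots,\xi_k\in[-2\sigma,2\sigma]$ \emph{balanced} if $2\le k\le4$ and $|\xi_1+\dots+\xi_k|\le\sigma'$. The term follows~\cite{OAI26b}.

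\begin{lemma}\label{lem:chain}
Let $0<\delta\le1\le M$ and $N=\lceil\sigma/\sigma'\rceil$. Let $F,G:\mathbb R\to\mathbb C$ satisfy $F(-\xi)=\overline{F(\xi)}$, $G(-\xi)=\overline{G(\xi)}$ and $|F|\le M$. Suppose that $|F-G|\ge\delta$ on $[0,2\sigma]$ outside a set of measure at most $\sigma/3$. Then some balanced list satisfies
\[\Big|\prod_{l}F(\xi_l)-\prod_{l}G(\xi_l)\Big|\ge\eta:=\frac{\delta^5}{10^4MN}.\]
\end{lemma}
\begin{proof}
Suppose not. Call $\xi\in[-2\sigma,2\sigma]$ \emph{good} if $|F(\xi)-G(\xi)|\ge\delta$. The good set is symmetric about $0$. Every good $\xi$ has $|F(\xi)|\ge\delta/3$. Otherwise $|G(\xi)|^2-|F(\xi)|^2>\delta^2/3\ge\eta$, and the list $(\xi,-\xi)$ would satisfy the conclusion. So $\rho=G/F$ is defined on the good set, and every balanced list of good frequencies has
\begin{equation}\label{eq:rho}
\Big|\prod_l\rho(\xi_l)-1\Big|\le\frac{81\eta}{\delta^4}\le\eps:=\frac{\delta}{100MN}.
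\end{equation}

Fix a good $\xi^*\in[0,\sigma]$. For $j=0,\dots,N$, choose $a_j\in[0,\sigma]$ such that both $a_j$ and $a_j+j\xi^*/N$ are good. This is possible because the excluded choices have measure at most $2\sigma/3$. Put $\gamma_j=\rho(a_j+j\xi^*/N)\,\rho(-a_j)$. Since $\overline{\rho(\xi)}=\rho(-\xi)$, each of the $N+2$ numbers
\[\gamma_0,\qquad \gamma_1\overline{\gamma_0},\quad\dots,\quad\gamma_N\overline{\gamma_{N-1}},\qquad\rho(\xi^*)\overline{\gamma_N}\]
is a product as in \eqref{eq:rho}, with frequencies summing to $0$ or to $\xi^*/N\le\sigma'$. So each has the form $e^\lambda$ with $|\lambda|\le2\eps$. Solving in turn for $\gamma_0,\dots,\gamma_N$ and $\rho(\xi^*)$, we get $\rho(\xi^*)=e^\lambda$ with $|\lambda|\le2(N+2)\eps\le6N\eps\le1$. Therefore
\[|F(\xi^*)-G(\xi^*)|\le M|\rho(\xi^*)-1|\le12MN\eps<\delta,\]
which contradicts the choice of $\xi^*$.
\end{proof}

\section{Simulating Products and Prefix Sums from One Trace}\label{sec:simulation}

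We now bound the cost of the two operations used to build statistics.

\begin{lemma}\label{lem:product}
If $p,p'>0$ and $p+p'\le1$, then $\|fg\|_{p+p'}\le\|f\|_p\|g\|_{p'}$. In particular, taking $g=1$, cost is nonincreasing in the retention probability.
\end{lemma}
\begin{proof}
Given $U\sim\Del{p+p'}{u}$, form two words $V,V'$ by treating the symbols of $U$ independently. Send each symbol to $V$ only, to $V'$ only, to both, or to neither, with probabilities proportional to $p(1-p')$, $(1-p)p'$, $pp'$ and $pp'$. These weights sum to $p+p'$. So each symbol of $u$ reaches $V$ with probability $p$ and, independently, reaches $V'$ with probability $p'$. That is, $V\sim\Del{p}{u}$ and $V'\sim\Del{p'}{u}$ are independent. If $\phi$ is the $p$-estimator of $f$ and $\phi'$ is the $p'$-estimator of $g$, then $U\mapsto\Exp[\phi(V)\phi'(V')\mid U]$ is the $(p+p')$-estimator of $fg$.
\end{proof}

For $z\in\mathbb C$, define the \emph{prefix sums}
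\[S_zf(u):=\sum_{t=0}^{|u|}z^{|u|-t}f(u_{[1:t]})\qquad\text{and}\qquad S_z^-f:=S_zf-f.\]

\begin{lemma}\label{lem:prefix}
Let $z=1-p+pw$ with $|z|\le2$. Then $S_zf$ and $S_z^-f$ both have cost at most
\[\frac{3n}{p}\max(1,|w|)^n\,\|f\|_p\]
at retention probability $p$. Moreover, $|w|\le1$ if $z=e^{-\sigma+i\beta}$ with $0<\sigma\le p$ and $\beta$ real with $\beta^2\le p\sigma/2$.
\end{lemma}
\begin{proof}
Let $\phi$ be the $p$-estimator of $f$, and put $\phi'(U)=\sum_{j=1}^{|U|}w^{|U|-j}\phi(U_{[1:j-1]})$. For $U\sim\Del{p}{u}$, index the terms of this sum by the position $t+1$ of $u$ from which $U_j$ came. That position is retained with probability $p$. Independently, the symbols before it contribute $f(u_{[1:t]})$ in expectation, and each symbol after it contributes a factor $1-p+pw=z$. Thus
\[\Exp[\phi'(U)]=p\sum_{t=0}^{|u|-1}z^{|u|-t-1}f(u_{[1:t]}).\]
So $S_z^-f$ has estimator $z\phi'/p$, and $S_zf$ has estimator $\phi+z\phi'/p$. The cost bound follows from $|\phi'|\le n\max(1,|w|)^n\|f\|_p$.

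For the last claim, let $q=1-p$. Since $\sigma/2\le1-e^{-\sigma}\le p$, we have $0\le e^{-\sigma}-q\le p-\sigma/2$. Hence
\[p^2|w|^2=|z-q|^2=(e^{-\sigma}-q)^2+2qe^{-\sigma}(1-\cos\beta)\le p(p-\sigma/2)+\beta^2\le p^2.\qedhere\]
\end{proof}

\section{Induction}\label{sec:induction}

\begin{proposition}\label{prop:induction}
There is an absolute constant $C\ge2$ with the following property. Let $0<p\le\frac14$, $0<\sigma\le p/10^4$ and $0<\tau\le\sigma/n$, and put $\sigma'=20\sigma^2/p$. If $\Delta(p,\sigma)\ge\tau$, then $\Delta(4p,\sigma')\ge\tau^C$.
\end{proposition}

\begin{proof}
The hypotheses give $\sigma'\le\sigma/500$ and $1/\tau\ge n/\sigma\ge10^4n/p$. We use the latter to absorb constants and powers of $n$, $1/p$ and $1/\sigma$ into powers of $1/\tau$. By passing to a real or imaginary part, choose a real statistic $f$ with $\|f\|_p\le1$ and $|H_f(s_0)|\ge\tau/2$, where $\Re s_0\ge\sigma$ and $|s_0|\le500\sigma$.

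Let $m\ge1$ be an integer, to be chosen at the end. Lemma~\ref{lem:window} below provides a real random variable $Z$, a function $\psi$, and a real window $W$ with $|W|\le2^m$, such that
\begin{gather}
W(t)=\Exp\big[\psi(Z)e^{\sigma'(1+5iZ)t}\big]\ \text{ for all }t,\qquad\quad W(t)=e^{-4\sigma't}\ \text{ for }t\ge0,\label{eq:window}\\
|\psi(Z)|\le2^m\ \text{ always},\qquad\quad|\psi(Z)|\le16^{-m}\ \text{ if }|Z|>32.\label{eq:psi}
\end{gather}
Define
\[F(\xi)=\sum_{t=-d}^{n-d}W(t)f(X_t)e^{-i\xi t},\qquad G(\xi)=\sum_{t=-d}^{n-d}W(t)f(Y_t)e^{-i\xi t}.\]

\medskip\noindent{\bf Finding a product with large discrepancy:}

The terms with $t<0$ cancel in $F-G$, so $F(\xi)-G(\xi)=H_f(4\sigma'+i\xi)$. Apply Lemma~\ref{lem:mostly-big} to $H_f$ with $A=2n$, $\eps=\tau^2$ and $\alpha=4\sigma'$; the bound $|H_f|\le A$ is \eqref{eq:trivial}. It shows that Lemma~\ref{lem:chain} applies with $\delta=\tau^{2C_0}$, $M=2^{m+1}n$ and $N=\lceil\sigma/\sigma'\rceil\le1/\sigma$. Since $10^4MN\le2^m\tau^{-2}$, we obtain a balanced list $\xi_1,\dots,\xi_k$ for which
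\begin{equation}\label{eq:lower}
D:=\prod_lF(\xi_l)-\prod_lG(\xi_l)\qquad\text{satisfies}\qquad|D|\ge2^{-m}\tau^{10C_0+2}.
\end{equation}

\medskip\noindent{\bf Turning the product into a statistic:}

Expanding the products gives
\[D=\sum_{t_1,\dots,t_k}\ \prod_lW(t_l)e^{-i\xi_lt_l}\cdot\Big(\prod_lf(X_{t_l})-\prod_lf(Y_{t_l})\Big).\]
A term vanishes unless $t:=\max_lt_l\ge0$. Write $D=D_1+\dots+D_k$, where $D_j$ collects the terms with $t\ge0$ in which $j$ is the first index with $t_j=t$.

Fix $j$. For $l\ne j$, take independent copies $Z_l$ of $Z$, and set
\[z_l=e^{-\sigma'(1+5iZ_l)+i\xi_l},\qquad\Psi=\prod_{l\ne j}\psi(Z_l),\qquad s=(5-k)\sigma'+i\sum_l\xi_l-5i\sigma'\sum_{l\ne j}Z_l,\]
so that $e^{-s}=e^{-4\sigma'-i\xi_j}\prod_{l\ne j}z_l^{-1}$. Use the second formula of \eqref{eq:window} for $W(t_j)$, and the first formula for the other factors. This gives
\[\prod_lW(t_l)e^{-i\xi_lt_l}=e^{-(4\sigma'+i\xi_j)t}\,\Exp\Big[\Psi\prod_{l\ne j}z_l^{-t_l}\Big]=\Exp\Big[\Psi\,e^{-st}\prod_{l\ne j}z_l^{\,t-t_l}\Big].\]
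Now sum over $t_l<t$ for $l<j$, over $t_l\le t$ for $l>j$, and then over $t\ge0$. All these sums are finite, and we get the identity
\begin{equation}\label{eq:identity}
D_j=\Exp\big[\Psi\,H_g(s)\big],\qquad\text{where }g=f\cdot\prod_{l<j}S^-_{z_l}f\cdot\prod_{l>j}S_{z_l}f.
\end{equation}
We always have $\Re s\ge\sigma'$ and $|z_l|\le1$. We bound the integrand in two cases.

\begin{itemize}
\item Suppose every $|Z_l|\le32$. Then $|\Psi|\le8^m$ and $|s|\le(3+1+480)\sigma'\le500\sigma'$. Each $z_l$ equals $e^{-\sigma'+i\beta}$ with $|\beta|\le160\sigma'+2\sigma\le3\sigma$, so $\beta^2\le p\sigma'/2$. Lemmas~\ref{lem:prefix} and~\ref{lem:product} give $\|g\|_{4p}\le(3n/p)^3$. Hence $|H_g(s)|\le(3n/p)^3\Delta(4p,\sigma')$.
\item Suppose some $|Z_l|>32$. Then $|\Psi|\le2^{2m}16^{-m}=4^{-m}$ by \eqref{eq:psi}. Since $\max|g|\le(n+1)^3$, \eqref{eq:trivial} gives $|H_g(s)|\le2n(n+1)^3$.
\end{itemize}
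Summing over the at most four values of $j$, we find $|D|\le\tau^{-4}\big(8^m\Delta(4p,\sigma')+4^{-m}\big)$. Together with \eqref{eq:lower}, this yields, for every $m\ge1$,
\[\tau^{10C_0+6}\le16^m\Delta(4p,\sigma')+2^{-m}.\]
Put $\kappa=\tau^{10C_0+7}$, and choose $m$ with $\kappa/2<2^{-m}\le\kappa$. The left side is at least $2\kappa$, so $\Delta(4p,\sigma')\ge16^{-m}\kappa\ge\kappa^5/16\ge\kappa^6$. This proves the proposition with $C=60C_0+42$.
\end{proof}

\section{Main Result}\label{sec:main}

\subsection{Base Case}

To start the induction it is enough to count ones.

\begin{lemma}\label{lem:base}
If $0<\sigma\le p\le1$, then $\Delta(p,\sigma)\ge n^{-14/\sigma}$.
\end{lemma}
\begin{proof}
Let $f(u)$ be the number of ones in $u$. Its $p$-estimator is $f/p$, so $\|f\|_p=n/p$. Write $H_f(s)=Q(e^{-s})$. The polynomial $Q$ has $|Q(0)|=1$ and $|Q|\le n^2$ on the unit disk. Jensen's inequality says that the mean of $\log|Q|$ over a circle centered at $0$ is at least $\log|Q(0)|$. Therefore
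\[\int_0^{2\pi}\log\frac{n^2}{|H_f(\sigma+i\xi)|}\,d\xi\le4\pi\log n.\]
The integrand is nonnegative, so some $\xi\in[0,\sigma]$ has $|H_f(\sigma+i\xi)|\ge n^{2-4\pi/\sigma}$. Divide by $\|f\|_p$, and use $p\ge\sigma\ge n^{-1/\sigma}$ and $4\pi+1<14$.
\end{proof}

\subsection{Proof of Main Theorem}

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for all $n>1$ and $p\in(0,1]$, every $n$-bit string can be reconstructed with probability at least $2/3$ from at most $e^{p^{-1}(\log_2 n)^c}\le e^{p^{-7/3}(\log_2 n)^c}$ traces.
\end{theorem}

\begin{proof}
Let $n\ge3$ and $b=\lceil\log_2\log_2n\rceil$. For $0\le j\le b$, put
\[p_j=4^{j-b}p,\qquad\sigma_j=\frac{p_j}{5}\cdot2000^{-2^j},\qquad\tau_j=n^{-14C^j/\sigma_0}.\]
Then $\sigma_j\le p_j/10^4$, and for $j<b$ we have $p_j\le\frac14$ and $\sigma_{j+1}=20\sigma_j^2/p_j$. Also $\tau_j\le\sigma_j/n$. This holds for $j=0$ because $n^{-1/\sigma_0}\le\sigma_0$, and it persists because $\tau_{j+1}\le\tau_j^2$ and $\sigma_{j+1}\ge\sigma_j^2$. So Lemma~\ref{lem:base} and $b$ applications of Proposition~\ref{prop:induction} give $\Delta(p,\sigma_b)\ge\tau_b$.

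Take $f$ and $s$ attaining $\Delta(p,\sigma_b)$, and let $z=e^s$. We have $|s|\le500\sigma_b\le p/(2n)$, so $|z-1|\le p/n$. Thus $z=1-p+pw$ with $|w|\le1+1/n$, and Lemma~\ref{lem:prefix} gives $\|S_zf\|_p\le9n/p$. On the other hand, $|z|\ge1$ and
\[S_zf(x)-S_zf(y)=z^{n-d}H_f(s).\]
By \eqref{eq:tv}, we conclude that
\[d_{TV}(\Del{p}{x},\Del{p}{y})\ge\frac{p\,\tau_b}{18n}\ge\tau_b^2=:\eps.\]

This holds for every pair $x\ne y$. For each pair, fix a set of words whose probabilities under the two trace laws differ by at least $\eps$. Draw $T=\lceil4n/\eps^2\rceil$ traces of the unknown string. By Hoeffding's inequality, with probability at least $1-2\cdot4^ne^{-T\eps^2/2}\ge2/3$, each of these sets has empirical frequency at distance less than $\eps/2$ from its true probability. In that event the unknown string is the only string that matches all the empirical frequencies to this accuracy, and we output it. Since $T\le\tau_b^{-5}$,
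\[\log T\le7\cdot10^5\,(4C)^b\,p^{-1}\log n\le p^{-1}(\log_2n)^c\]
for an absolute constant $c$. Here we used $2^b\le2\log_2n$ and $\log_2n\ge\log_23>1$.

If $n=2$, draw $T=\lfloor e^{1/p}\rfloor$ traces. The exponential series gives $Tp^2\ge p+\frac12+\frac1{6p}>\log3$. So with probability at least $1-e^{-Tp^2}>2/3$, some trace has length $2$ and equals the string.
\end{proof}

\section{Technical Ingredients}\label{sec:misc}

It remains to construct the window used in Proposition~\ref{prop:induction}.

\begin{lemma}\label{lem:window}
Let $\sigma'>0$, and let $m\ge1$ be an integer. Let $Z$ have the Cauchy density $1/(\pi(1+\zeta^2))$, and define
\[\psi(\zeta)=\Big(\frac{2}{1-i\zeta}\Big)^m,\qquad W(t)=\Exp\big[\psi(Z)e^{\sigma'(1+5iZ)t}\big].\]
Then $W$ is real, $|W|\le2^m$, and \eqref{eq:window} and \eqref{eq:psi} hold.
\end{lemma}
\begin{proof}
The bounds \eqref{eq:psi} follow from $|1-iZ|\ge\max(1,|Z|)$. Replacing $Z$ by $-Z$ conjugates the integrand, so $W$ is real. For $t<0$ we have $|W(t)|\le2^me^{\sigma't}\le2^m$. For $t\ge0$, the function $\psi(\zeta)e^{5i\sigma't\zeta}$ is analytic and bounded on the closed upper half-plane. Close the contour there. The only pole is the pole of the density at $\zeta=i$, so
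\[W(t)=e^{\sigma't}\,\psi(i)\,e^{-5\sigma't}=e^{-4\sigma't}.\qedhere\]
\end{proof}

\end{document}
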